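\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\renewenvironment{proof}{\medskip\noindent\textbf{Proof:}}{\mbox{}\hfill\qed\par\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1:}}{\mbox{}\hfill\qed\par\medskip}

\title{Balanced Circle Packings from Short Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Alam, Eppstein, Goodrich, Kobourov, and Pupyrev proved that a planar graph can be
represented by touching circles with a polynomial ratio of radii if it has bounded
degree and logarithmic outerplanarity, or if it has bounded tree-depth. We derive both
results from Koebe's theorem and one elementary lemma about short paths between large
circles. The proof also covers all outerplanar graphs, a case that they left open.
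\end{abstract}

\section{Introduction}

Koebe's theorem~\cite{Koebe} gives every planar graph a \emph{circle-contact
representation}: a family of interior-disjoint disks, one for each vertex, whose
tangencies are exactly the edges. As a drawing, such a family may be of little use,
because some of its disks may be exponentially smaller than others. We define the
\emph{ratio} of a representation to be its largest radius divided by its smallest.
Following Alam \textit{et al.}~\cite{Alam}, we call the representations of a class of
graphs \emph{balanced} if their ratios are bounded by a polynomial in the number $n$ of
vertices.

That paper has two principal theorems. One bounds the ratio for $k$-outerplanar graphs
of maximum degree $\Delta$ by $f(\Delta)^{k+\log n}$, for some function~$f$. The other,
whose proof is much longer, gives balanced representations for planar graphs of bounded
tree-depth. Our purpose is to prove both more simply.

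\subsection{Related Work}

For $k$-outerplanar graphs, the proof in~\cite{Alam} inserts weight-balanced binary trees
layer by layer, bounds their combined depth by a telescoping sum, extends the result to a
triangulation of bounded degree, and applies an estimate of Malitz and
Papakostas~\cite{MP}. For bounded tree-depth, it first characterizes the graphs by their
SPQR trees, using the theorem of Chen and Yu on long cycles~\cite{CY}. It then packs the
triconnected components separately and glues them by M\"obius transformations. Gluing at
non-adjacent separation pairs requires inversive-distance packings, whose existence is
deduced from a rigidity theorem of Luo~\cite{Luo} and from invariance of domain. We know
of no later proof of either theorem.

Our geometric lemma descends from the ring lemma of Rodin and Sullivan~\cite{RS}, which
says that a disk surrounded by few neighbors has no very small neighbor. Two more recent
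results are closest to it. Connelly and Gortler~\cite[Proposition~6.3]{CG} show that, in
packings of a fixed 3-connected graph, three large disks keep the others from becoming
arbitrarily small. Dong, Lee, and Quanrud~\cite[Section~2.3]{DLQ} show that a short chain
of disks cannot escape from deep in the cusp between two tangent disks, by following the
reciprocal of its distance from their line of centers. They also state, without proof, a
ring lemma with a loss of $\Delta^{O(\Delta)}$. We extend their cusp estimate to two disks
that need not touch, and apply it recursively along a path.

Two standard combinatorial devices also appear below. The triangulation in
Lemma~\ref{lem:complete} is essentially the one used by Peled~\cite[Section~7]{Peled}.
Splitting at a weighted median comes from the theory of search
trees~\cite{Mehlhorn,BS}.

\subsection{New Results}

In each proof we add vertices to the graph, apply Koebe's theorem once, and show that the
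resulting packing is already balanced.
\begin{itemize}
\item For $k$-outerplanar graphs (Theorem~\ref{th:outer}), we keep the plan
of~\cite{Alam}, which is to add a shallow tree. A single halving rule replaces the
weight-balanced trees and the telescoping sum, and the triangulation need not have bounded
degree.
\item For $k=1$ our bound does not involve the degree. Thus all outerplanar graphs have
balanced representations (Corollary~\ref{cor:outerplanar}), which answers the closing
question of~\cite{Alam}.
\item For tree-depth $d$ (Theorem~\ref{th:depth}), we obtain the explicit ratio
$(14n)^{10\cdot4^d}$ by a different method. It uses no SPQR trees, long-cycle theorem,
M\"obius gluing, or inversive distances.
\end{itemize}
Apart from basic graph theory, Koebe's theorem is the only result assumed in these proofs.

\section{Circle Sizes in Triangulations}

All graphs are simple, and logarithms are to base~$2$. We write $D_v$ for the closed disk
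of a vertex $v$, and $r_v$ for its radius. We use the circle packing theorem in the
following standard form; see~\cite[Chapter~3]{Nachmias}.

\medskip\noindent\textbf{Koebe's Theorem.}
\textit{Let $H$ be a planar triangulation with at least four vertices, and choose any of
its faces as the outer face. Then $H$ has a circle-contact representation in which the
three outer disks have radius~$1$ and all other disks lie in the bounded gap between them.
Joining the centers of tangent disks gives a plane drawing of $H$ with the chosen outer
face.}

\medskip
We call this a \emph{normalized packing}. Its radii are at most~$1$, so only lower bounds
remain to be proved. The components of a graph can be packed separately and placed far
apart, using unit disks for those with one or two vertices. In proving the two theorems we
may therefore assume that the graph is connected and that $n\ge3$.

\subsection{Completing a Plane Graph}

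\begin{lemma}
\label{lem:complete}
Every connected plane graph $G$ with $n\ge3$ vertices is an induced subgraph of a
triangulation with at most $7n$ vertices, in which the degree of each vertex of $G$ is
tripled.
\end{lemma}

\begin{proof}
In each face, with boundary walk $v_1\ldots v_m$ (so $m\ge3$), draw a cycle
$c_1\ldots c_m$ of new vertices alongside the walk. Join $c_i$ to $v_i$ and $v_{i+1}$,
with indices modulo~$m$, and triangulate the empty side of the new cycle by diagonals.
This adds $2|E(G)|\le6n$ vertices, two edges at each corner of each face, and no edge
between vertices of~$G$.
\end{proof}

Since $G$ is induced, deleting the new disks from a packing of this triangulation leaves a
circle-contact representation of~$G$.

\subsection{Short Paths Between Large Circles}

If a short chain of tiny disks connects two large disks, then it lies in a long and narrow
channel between them. By 3-connectivity another chain has to lead out of the channel, and
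that takes many disks. The next lemma makes this precise.

\begin{lemma}
\label{lem:path}
Let the $N$ vertices of a 3-connected graph $H$ be represented by interior-disjoint disks,
with adjacent vertices tangent, and suppose that at least three disks have radius at
least~$R$. If both ends of a path with $\ell$ inner vertices have radius at least~$R$,
then every vertex of the path has radius at least~$RN^{-5\ell}$.
\end{lemma}

\begin{proof}
We may assume that $\ell\ge1$ and, by scaling, that $R=1$. Let $a$ and $b$ be the ends of
the path, and let its largest inner disk have center $p$ and radius~$\rho$. It suffices to
show that $\rho\ge N^{-5}$, for then we can cut the path at this disk and apply induction
on $\ell$ to both parts, with $N^{-5}$ in place of~$R$.

Following the path shows that $p$ is within distance $\varepsilon=2N\rho$ of both $D_a$
and~$D_b$. Inside each of these two disks, choose a unit disk that contains its point
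nearest to~$p$. Place the origin so that the unit disks have centers $q$ and~$-q$. Then
$|q|\ge1$, and we define $\varphi\ge0$ on the plane by
\[
  \varphi(z)^2=\frac{|z-q|^2+|z+q|^2}{2}-1=|z|^2+(|q|^2-1).
\]
The second expression shows that $\varphi$ is the distance to a fixed point of
three-dimensional space, so $\varphi$ is $1$-Lipschitz. The first shows that
$\varphi(p)^2\le(1+\varepsilon)^2-1$.

Consider any disk of the packing other than $D_a$ and $D_b$, with center $c$ and
radius~$r$. Since $|c\pm q|\ge1+r$, we have
\begin{equation}
\label{eq:center}
  \varphi(c)^2\ge r^2+2r.
\end{equation}
Hence $\varphi$ is positive on this disk, and $1/\varphi$ varies over it by at most
\[
  \frac1{\varphi(c)-r}-\frac1{\varphi(c)+r}=\frac{2r}{\varphi(c)^2-r^2}\le1.
\]
The graph $H-\{a,b\}$ is connected and has a vertex of radius at least~$1$. At the center
of that vertex, $1/\varphi<1$ by~\eqref{eq:center}. We can travel from there to $p$
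through at most $N-2$ disks other than $D_a$ and $D_b$, so $1/\varphi(p)<N$. Therefore
$2\varepsilon+\varepsilon^2>N^{-2}$, which gives $\varepsilon>1/(3N^2)$. As $N\ge4$, we
conclude that $\rho>1/(6N^3)>N^{-5}$.
\end{proof}

\section{Bounded Degree and Logarithmic Outerplanarity}

Peel a plane graph by repeatedly deleting all vertices of its outer face, and let
\emph{layer} $i$ consist of the vertices deleted in round~$i$. The graph is
\emph{$k$-outerplanar} if it has at most $k$ layers. Put $g(m)=(m+1)^{5m}$.

\begin{theorem}
\label{th:outer}
A $k$-outerplanar graph $G$ with $n$ vertices and maximum degree $\Delta$ has a
circle-contact representation with ratio at most
\[
  g(12)^{k+\log n}\,g(6\Delta)^{k-1}\le f(\Delta)^{k+\log n},
  \qquad\text{where } f(\Delta)=g(12)\,g(6\Delta).
\]
The representation is therefore balanced if $\Delta=O(1)$ and $k=O(\log n)$.
\end{theorem}

The proof needs only the classical ring lemma~\cite{RS}. For completeness, we deduce a
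version of it from Lemma~\ref{lem:path}. Observe that the degree of $v$ plays no role in
the statement.

\begin{lemma}
\label{lem:ring}
In a normalized packing, $r_v\ge r_u/g(\deg u)$ for all adjacent vertices $u$ and~$v$.
\end{lemma}

\begin{proof}
Let $m=\deg u$. We claim that two neighbors of $u$ have radius at least $r_u/m$. If $u$ is
an outer vertex, take the other two outer vertices. Otherwise the neighbors surround the
center of $D_u$, so the angles that they subtend there sum to at least~$2\pi$. A neighbor
of radius $r$ subtends $2\arcsin\frac{r}{r+r_u}<\pi\min\{1,r/r_u\}$. If the claim failed,
the sum would be less than $\pi+m\cdot\pi/m=2\pi$.

The vertex $u$ and its cycle of neighbors form a wheel, which is 3-connected. Apply
Lemma~\ref{lem:path} in this wheel, with $R=r_u/m$, to the two arcs of the cycle between
the neighbors just found. This gives $r_v\ge(r_u/m)(m+1)^{-5(m-2)}\ge r_u/g(m)$.
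\end{proof}

\begin{proofof}{Theorem~\ref{th:outer}}
Form the vertex--face incidence graph of $G$ by placing a \emph{face node} in each face
and joining it once to each vertex of that face. Let $T$ be a breadth-first search tree of
this incidence graph, rooted at the node of the outer face. Layer~$1$ is adjacent to the
root, and a vertex of any later layer shares a face with a vertex of an earlier layer,
since otherwise the peeling would not have exposed it. So every vertex of $G$ has depth at
most $2k-1$ in~$T$.

Define the \emph{weight} of a node to be the number of vertices of $G$ in its subtree.
While some node $x\notin V(G)$ has more than three children, apply the following rule.
\begin{quote}
List the children in their order around $x$, starting after the edge to its parent, if it
has one. Let $c$ be the first child at which the running total of their weights reaches
half the weight of~$x$. Move the children before $c$ under one new child of $x$, and those
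after $c$ under another, omitting empty groups.
\end{quote}
Call the new children \emph{split nodes}. The groups are consecutive, so $G\cup T$ remains
plane. The process ends, because $x$ is left with at most three children and each split
node has fewer children than $x$ had.

A split node weighs at most half as much as its parent. Hence the path in $T$ from the
root to a vertex $v$ of $G$ contains at most $\log n$ split nodes, in addition to at most
$k$ face nodes and at most $k-1$ other vertices of~$G$. In $G\cup T$, the face nodes and
split nodes have degree at most~$4$, and the vertices of $G$ have degree at
most~$2\Delta$. Complete $G\cup T$ by Lemma~\ref{lem:complete}, which triples these
degrees and keeps $G$ induced, and take a normalized packing with the root on the outer
face. The root has radius~$1$, and applying Lemma~\ref{lem:ring} along the path gives
$1/r_v\le g(12)^{k+\log n}g(6\Delta)^{k-1}$.
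\end{proofof}

For $k=1$ the factor that depends on $\Delta$ disappears, and $\log g(12)<223$.

\begin{corollary}
\label{cor:outerplanar}
Every $n$-vertex outerplanar graph has a circle-contact representation with ratio at
most~$(2n)^{223}$.
\end{corollary}

Our function $f$ grows as $\Delta^{O(\Delta)}$. The theorem in~\cite{Alam} does not specify
$f$, but its proof gives $2^{O(\Delta)}$. To match this, one may quote Hansen's sharper
ring lemma~\cite{Hansen}, by which $r_v\ge2^{-O(\deg u)}r_u$ whenever $u$ is not an outer
vertex. It applies at every vertex of $G$ if the outer face is chosen to consist of the
root and two vertices added by Lemma~\ref{lem:complete}.

\section{Bounded Tree-Depth}

The empty graph has \emph{tree-depth}~$0$, and a graph has tree-depth at most $d$ if
deleting a suitable vertex from each component leaves a graph of tree-depth at most $d-1$.
Deleting a vertex cuts a path into at most two paths. By induction, every path or cycle in
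a graph of tree-depth at most $d$ has fewer than $2^d$ vertices. This is the only property
of tree-depth that we use.

\begin{theorem}
\label{th:depth}
A planar graph $G$ with $n$ vertices and tree-depth at most $d$ has a circle-contact
representation with ratio at most $(14n)^{10\cdot4^d}$. The representation is therefore
balanced if $d$ is constant.
\end{theorem}

\begin{proof}
Put $L=2^d$; since $G$ is connected and $n\ge3$, we have $L\ge4$. Any two edges in the
same block of $G$ lie on a common cycle, and its length is at most~$L$. We first add short
cycles that link the blocks.

Root the block-cut tree at a block $B_0$. For every other block $B$, let $x$ be the cut
vertex that it shares with its parent block. Choose an edge $xy$ of the parent block and
an edge $xz$ of~$B$, and add a new vertex $w$ adjacent to $y$ and~$z$. The resulting graph
can be built from $B_0$ by taking the blocks in top-down order, and gluing on first the
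cycle $xywz$ along the edge $xy$ and then $B$ along the edge~$xz$. Gluing two planar graphs
along an edge preserves planarity, so this graph is planar. It has at most $2n$ vertices.
Embed it and apply Lemma~\ref{lem:complete}, obtaining a triangulation $H$ with $N\le14n$
vertices in which $G$ is induced. Take a normalized packing of $H$ whose outer face
contains an edge $e_0$ of~$B_0$.

Let $e$ be any edge of $G$, and let $B_0,\ldots,B_t$ be the blocks on the way from the root
to the block of~$e$. Some path of $G$ visits all $t$ cut vertices between these blocks, so
$t<L$. We can get from $e_0$ to $e$ in at most $2t+1<2L$ steps, each from one edge to
another on a common cycle of length at most~$L$: we need at most one step within each
block, and one step around each of the $t$ added cycles that link them.

Suppose that both ends of the current edge have radius at least $R$, where $R\le1$. The
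triangulation $H$ is 3-connected and has three unit disks, so Lemma~\ref{lem:path} applies
to the rest of the cycle. It shows that both ends of the next edge have radius at least
$RN^{-5L}$. The ends of $e_0$ have radius~$1$, so those of $e$ have radius at least
$N^{-10L^2}\ge(14n)^{-10\cdot4^d}$.
\end{proof}

\section{Conclusion}

We have obtained both principal theorems of Alam \textit{et al.}, and the case of all
outerplanar graphs, from ordinary packings of triangulations and one estimate for short
paths. We made no attempt to optimize the exponents, and the direct construction for trees
in~\cite{Alam} achieves a much better, linear ratio. It would be interesting to determine
the best exponent for outerplanar graphs, and how the best exponent for tree-depth $d$
grows with~$d$.

{\raggedright
}

\end{document}
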